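\documentclass[prl,aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,braket}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}
\newcommand{\B}{\mathbf{B}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\reff}{r_{\text{eff}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Optimal scattering resonances and three-body loss in a Rabi-coupled Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which low-energy interactions a Rabi drive can produce. For atoms with zero-range interactions and any number of coupled internal levels, we obtain an exact necessary and sufficient condition for a given scattering length and effective range to be attainable, and we construct the optimal drive. A drive-induced resonance can be made arbitrarily broad if the bare scattering lengths have opposite signs. If they share a sign, it obeys a sharp bound that no periodic drive can evade, even beyond the rotating wave approximation. We then solve the problem of two dressed fermions and a third atom analytically, to leading order at a broad resonance. The drive generates a geometric sequence of three-body resonances, located where the Rabi splitting equals the binding energy of an Efimov trimer. The recombination rate follows in closed form. For equal masses it decreases with the Rabi frequency as $\Omega^{-3.166}$, up to a log-periodic factor.
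\end{abstract}

\maketitle

A scattering resonance gives access to the universal physics of strongly interacting fermions only if it is broad and if the gas survives in its vicinity. The first property requires an effective range that is small compared with the interparticle spacing~\cite{Chin2010,Gurarie2007}. The second relies on Pauli exclusion, which suppresses recombination in a gas with two components~\cite{Petrov2004} but not in one with three~\cite{Ottenstein2008}.

Coherent coupling between internal states provides another way of reaching a resonance~\cite{Zhang2009,Hanna2010}, and continuously driven Bose~\cite{Lavoine2021,Sanz2022} and Fermi~\cite{Vivanco2025} gases are now available in the laboratory. Bleu \textit{et al.}~\cite{Bleu2025} obtained the exact scattering length and effective range for a Rabi-coupled two-level atom colliding with an undriven partner, extending Ref.~\cite{Mulkerin2024}. They found drive-induced resonances and explored the associated pairing (see also Ref.~\cite{Mulkerin2025}). Their results concern one drive scheme, and they leave open whether more levels or more frequencies would yield a better resonance. The stability of the dressed gas, which contains three bare components, was addressed only qualitatively.

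In this work, we treat both issues. We first derive a sum rule that holds for any number of levels and any static or periodic drive. It determines the complete set of scattering lengths and effective ranges that static drives can produce from given bare scattering lengths. When the latter share a sign, it also gives a sharp bound for excited dressed states and periodic drives, including inelastic collisions.

These results single out one route to an arbitrarily broad resonance, namely a strong drive between levels whose scattering lengths have opposite signs. In this regime we solve the three-body problem. We find that the drive induces an infinite sequence of three-body resonances, and we obtain the resulting loss rate as an explicit function of the drive and of the mass ratio.

\paragraph{Model and sum rule.---}
Consider two atoms with reduced mass $m_r$ whose joint internal state spans $N$ channels. Their reduced $s$-wave function $u(r,t)\in\mathbb{C}^N$ obeys
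\begin{align}\label{eq:model}
 i\partial_t u=\Big[-\frac{\partial_r^2}{2m_r}+\h(t)\Big]u,\qquad
 \partial_r u|_{r=0}=-\B\, u|_{r=0},
\end{align}
with $\hbar=k_B=1$. The Hermitian matrix $\h$ contains the level energies and the drive, which may act on either atom or on both and transfers no momentum. The Hermitian matrix $\B$ describes the zero-range interaction. Its eigenvalues $b_1\le\dots\le b_N$, which we assume are not all equal, are the inverse bare scattering lengths $1/a_j$. The model of Ref.~\cite{Bleu2025} is the case
\begin{align}\label{eq:twolevel}
 \B=\begin{pmatrix}1/a_{13}&0\\0&1/a_{23}\end{pmatrix},\qquad
 \h=\begin{pmatrix}0&\Omega/2\\ \Omega/2&\delta\end{pmatrix},
\end{align}
where species 1 and 2 are coupled with strength $\Omega$ and detuning $\delta$, and species 3 is undriven.

For static $\h$, the dressed channels $\varphi_\nu$ are its eigenvectors and the thresholds $E_\nu$ are its eigenvalues. For periodic $\h$, they are the Floquet modes and quasienergies, including all sidebands, and inner products are averaged over a period. We choose an entrance channel $\nu=0$ with a nondegenerate threshold. The zero-energy scattering solution reads
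\begin{align}\label{eq:threshold}
 u=e^{-iE_0t}\Big[(1-\alpha r)\varphi_0+\sum_{\nu\ne0}\chi_\nu e^{-\kappa_\nu r}\varphi_\nu\Big],
\end{align}
where $a=1/\alpha\neq0$ is the dressed scattering length. In closed channels $\kappa_\nu=\sqrt{2m_r(E_\nu-E_0)}>0$, while in open channels $\kappa_\nu=-ik_\nu$ with $k_\nu=\sqrt{2m_r(E_0-E_\nu)}$. In terms of $\chi=\varphi_0+\sum_{\nu\neq0}\chi_\nu\varphi_\nu$, the boundary condition becomes
\begin{align}\label{eq:BP}
 \B\chi=\alpha\varphi_0+\sum_{\nu\ne0}\kappa_\nu\chi_\nu\varphi_\nu .
\end{align}
We measure how narrow a resonance is by the length
\begin{align}
 Z=\sum_{\nu\,\text{closed}}\frac{|\chi_\nu|^2}{\kappa_\nu},
\end{align}
which is twice the closed-channel population in Eq.~\eqref{eq:threshold}. For the lowest channel of a static drive, the effective range is exactly $\reff=-Z$; see the Supplemental Material (SM).

Now take two real numbers $p,q$ and define
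\begin{align}
 D(z)=|z|^2-(p+q)\re z+pq .
\end{align}
Evaluating the inner product of $(\B-p)\chi$ and $(\B-q)\chi$ with Eq.~\eqref{eq:BP} and taking the real part, we obtain the sum rule
\begin{align}\label{eq:sumrule}
 D(\alpha)+\sum_{\nu\ne0}|\chi_\nu|^2D(\kappa_\nu)=\braket{\chi|(\B-p)(\B-q)|\chi}.
\end{align}
The right side is nonnegative if $p$ and $q$ are neighboring eigenvalues of $\B$, and nonpositive if they are the extreme ones. This sign argument is the one behind the Temple-Kato eigenvalue bounds~\cite{Kato1949} and the Bhatia-Davis variance inequality~\cite{Bhatia2000}. It is useful here because the sign does not depend on the drive.

\paragraph{Optimal Rabi-induced resonances.---}
We begin with the lowest channel of a static drive, for which $\alpha$ is real. We limit the drive strength by requiring that the dressed levels span at most an energy $\kappa_{\max}^2/2m_r$. Fix a target value $\alpha$ that is not an eigenvalue of $\B$. If $b_1<\alpha<b_N$, let $p<\alpha<q$ be the nearest eigenvalues on either side and set $\sigma=+1$. Otherwise, let $p=b_1$, $q=b_N$ and $\sigma=-1$. Our first result is that \textit{a drive producing the pair $(\alpha,\reff)$ exists if and only if}
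\begin{subequations}\label{eq:main}
\begin{align}
 -\reff\,M&\ge|(\alpha-p)(\alpha-q)|,\label{eq:maina}\\
 M&=\max_{0\le\kappa\le\kappa_{\max}}\sigma\,\kappa(\kappa-p)(\kappa-q).\label{eq:M}
\end{align}
\end{subequations}
In particular, $\alpha$ cannot be reached if $M=0$.

To prove necessity, note that $\sigma(\B-p)(\B-q)\ge0$ and $\sigma D(\alpha)<0$ in both cases. The sum rule then gives
\begin{align}
 |D(\alpha)|\le\sum_{\nu\ne0}\frac{|\chi_\nu|^2}{\kappa_\nu}\,\sigma\kappa_\nu D(\kappa_\nu)\le ZM,
\end{align}
which is Eq.~\eqref{eq:maina}.

Conversely, suppose that Eq.~\eqref{eq:main} holds. The cubic in Eq.~\eqref{eq:M} vanishes at $\kappa=0$, so by continuity there is a $\kappa\in(0,\kappa_{\max}]$ with
\begin{align}\label{eq:reffkappa}
 \reff=\frac{(\alpha-p)(\alpha-q)}{\kappa(\kappa-p)(\kappa-q)} .
\end{align}
We couple only the bare channels $p$ and $q$, as in Eq.~\eqref{eq:twolevel} with the detuning applied to $q$, and choose
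\begin{subequations}\label{eq:optimal}
\begin{gather}
 \Omega=\frac{\kappa^2}{m_r}\sqrt{x(1-x)},\qquad \delta=\frac{\kappa^2}{2m_r}(1-2x),\\
 x=\frac{(\alpha-p)(\kappa-q)}{(\kappa-\alpha)(q-p)} .
\end{gather}
\end{subequations}
Direct substitution (see the SM) shows that this drive yields the required $\alpha$ and $\reff$. Thus, no multilevel scheme outperforms a two-level drive between the right pair of levels. For a driven atom with an undriven partner, Eq.~\eqref{eq:optimal} is an ordinary Rabi coupling. In settings where only some matrices $\h$ can be realized, Eq.~\eqref{eq:main} remains a necessary condition.

Setting $\alpha=0$, for finite bare scattering lengths, we see that a resonance can be induced exactly when $\kappa_{\max}$ exceeds the smallest positive $b_j$. In other words, a bare dimer must exist and the dressed levels must span more than the smallest dimer binding energy. The attainable width then depends on the signs of the $a_j$.

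If all $a_j$ are positive, $M$ stops growing once $\kappa_{\max}$ reaches $\kappa_{\text{opt}}=(p+q+\sqrt{p^2-pq+q^2})/3$. At any drive strength we therefore have $|\reff|\ge pq/M_\infty$, with
\begin{align}\label{eq:Minf}
 M_\infty=\frac{(p+q)(2p-q)(p-2q)+2(p^2-pq+q^2)^{3/2}}{27}.
\end{align}
This can be a severe restriction. The pairing calculation of Ref.~\cite{Bleu2025} uses $(a_{13},a_{23})\sqrt{2m_r\Omega}=(0.6,0.8)$, equal masses, and $\Omega$ equal to the Fermi energy. With these scattering lengths and this Fermi momentum $k_F$, every drive-induced resonance has $k_F|\reff|>46$, far from the unitary regime.

If instead both signs occur, so that $p<0<q$, the strongest available drive is optimal. Its effective range behaves as $|\reff|\simeq|pq|/\kappa_{\max}^3\propto\Omega^{-3/2}$ and can be made arbitrarily small.

\paragraph{Excited dressed states and periodic drives.---}
One might hope to escape the restriction for equal signs by using an excited dressed state, several commensurate tones, or the counter-rotating terms. All of these generally open inelastic channels. Since $\braket{\chi|\B|\chi}$ is real, Eq.~\eqref{eq:BP} implies
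\begin{align}\label{eq:flux}
 \im\alpha=\sum_{\nu\,\text{open}}k_\nu|\chi_\nu|^2 .
\end{align}
Let $p=b_1$ and $q=b_N$ have the same sign. An open channel then has $D(-ik_\nu)=k_\nu^2+pq\ge2\sqrt{pq}\,k_\nu$. A closed channel has $-\kappa_\nu D(\kappa_\nu)\le M_\infty$, where $M_\infty$ is given by Eq.~\eqref{eq:Minf} for $p,q>0$ and is zero for $p,q<0$. The right side of Eq.~\eqref{eq:sumrule} is nonpositive, and hence
\begin{align}\label{eq:floquet}
 D(\alpha)+2\sqrt{pq}\,\im\alpha\le M_\infty Z
\end{align}
\textit{for every entrance channel of every static or periodic drive}.

For positive scattering lengths and $\re\alpha=0$, this becomes $Z\ge(\sqrt{pq}+\im\alpha)^2/M_\infty$. Periodic driving thus cannot reduce the closed-channel population below the static optimum, and any loss raises the bound. For $N\geq3$, equality is attained by the middle state of a static three-level drive (see the SM).

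For negative scattering lengths, Eq.~\eqref{eq:floquet} confines the complex scattering length to the circular segment
\begin{align}\label{eq:segment}
 (\re a-\bar a)^2+\big(|\im a|+\sqrt{a_1a_N}\big)^2\le\bar a^2,
\end{align}
with $\bar a=(a_1+a_N)/2$ and $\im a\le0$. Consequently, no periodic drive creates a resonance, $\re a$ stays between the extreme bare values, and the two-body loss is limited by
\begin{align}
 |\im a|\le\tfrac12\big(\sqrt{|a_1|}-\sqrt{|a_N|}\big)^2 .
\end{align}
Every point of the segment is realized by a static two-level drive (see the SM).

Two-channel zero-range models and their negative effective range are well known~\cite{Braaten2008}. Floquet resonances have also been studied for a modulated magnetic field~\cite{Smith2015,Sykes2017,Dauer2025,Guthmann2025}, where the bare scattering length itself oscillates. Those works analyze specified drives. By contrast, Eqs.~\eqref{eq:main} and \eqref{eq:floquet} optimize over all drives of the internal states at fixed bare interactions.

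\paragraph{Rabi-induced three-body resonances.---}
We now ask whether the gas is stable at the broad resonance identified above. We take the model \eqref{eq:twolevel} with $a_{13}a_{23}<0$ and tune it to $\alpha=0$. The dressed levels $\ket{\pm}$ are split by $\Omega_R=\sqrt{\Omega^2+\delta^2}\equiv\kappa^2/2m_r$, and we assume a strong drive, $\kappa|a_{13}|,\kappa|a_{23}|\gg1$. The interaction connects the two levels through
\begin{align}\label{eq:beta}
 \beta=\braket{+|\B|-},\qquad \beta^2\simeq\frac{1}{|a_{13}a_{23}|}\simeq\kappa^3|\reff| .
\end{align}
As in Ref.~\cite{Bleu2025}, species 1 and 2 have mass $m$ and do not interact with each other. We take $1/13.6<m/m_3<13.6$, so that two identical fermions and a third atom have no Efimov effect~\cite{Efimov1973,Naidon2017}.

Two fermions in $\ket{-}$ and an atom of species 3 are therefore kept apart by the Pauli barrier. However, a collision can virtually promote one fermion to $\ket{+}$. The two fermions can then form a pseudospin singlet, in which the three atoms are distinguishable and experience the Efimov attraction with exponent $s_0$. The singlet is invariant under pseudospin rotations. Its short-distance parameters are thus those of the undriven 1-2-3 mixture: the wave number $\kappa_*$ of a trimer at unitarity, with binding energy $\kappa_*^2/2m_r$, and the inelasticity $\eta_*>0$, which describes decay to deep dimers~\cite{Braaten2006}.

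At $\B=0$, the problem separates in hyperspherical coordinates for any $\Omega_R$~\cite{Efimov1973,Werner2006}, and we expand about this point. The channels with zero angular momentum have exponents $s$ given by the zeros of
\begin{align}\label{eq:Lambda}
 \Lambda_\pm(s)=\frac{s\cos(\pi s/2)\mp2\sin(s\phi)/\sin2\phi}{\sin(\pi s/2)},
\end{align}
where $\sin\phi=m/(m+m_3)$. The incoming channels correspond to the real zeros $s>2$ of $\Lambda_-$, and the Efimov channel to the zero $is_0$ of $\Lambda_+$. We define the positive weights
\begin{align}\label{eq:w}
 w_s=-\frac{2s}{\Lambda_-'(s)},\qquad w_0=-\frac{2is_0}{\Lambda_+'(is_0)} .
\end{align}
Let the three atoms arrive in channel $s$ with energy $E=k^2/2m_r<\Omega_R$, and put $\tilde\kappa=\sqrt{\kappa^2-k^2}$. To leading order in $\B$, we find that they recombine with probability (see the SM)
\begin{subequations}\label{eq:P}
\begin{align}
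 P_s(E)&=\tfrac12\beta^2w_sw_0\sinh(\pi s_0)\,\mathcal{L}(\tilde\kappa)\,\mathcal{I}_s^2,\\
 \mathcal{L}(\tilde\kappa)&=\frac{\sinh2\eta_*}{\sin^2[s_0\ln(\tilde\kappa/\kappa_*)]+\sinh^2\eta_*},\\
 \mathcal{I}_s&=\frac{k^s|\Gamma(\zeta)|^2}{2\tilde\kappa^{s+1}\Gamma(s+1)}\,
 {}_2F_1\Big(\zeta,\zeta^*;s+1;-\frac{k^2}{\tilde\kappa^2}\Big),\label{eq:I}
\end{align}
\end{subequations}
where $\zeta=(s+1+is_0)/2$. Higher angular momenta give no loss in the zero-range model. At low energy, the smallest $s$ dominates and
\begin{subequations}\label{eq:P0}
\begin{align}
 P_s(E)&\simeq P_0\Big(\frac{E}{\Omega_R}\Big)^{s},\qquad
 P_0=\frac{\mathcal{C}\,\mathcal{L}(\kappa)}{\kappa^2|a_{13}a_{23}|},\\
 \mathcal{C}&=\frac{w_sw_0\sinh(\pi s_0)\,|\Gamma(\zeta)|^4}{8\,\Gamma(s+1)^2}.
\end{align}
\end{subequations}
For equal masses, $s\simeq2.166$, $s_0\simeq0.4137$ and $\mathcal{C}\simeq0.0796$.

The factor $\mathcal{L}(\kappa)$ peaks whenever
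\begin{align}
 \Omega_R=\frac{\kappa_*^2}{2m_r}\,e^{2\pi j/s_0},\qquad j\in\mathbb{Z},
\end{align}
that is, whenever a singlet trimer crosses the lowest three-atom threshold. These three-body resonances are traversed while the dressed scattering length stays infinite. The factor $\mathcal{L}$ oscillates between $2\tanh\eta_*$ and $2\coth\eta_*$, and its average over $\ln\Omega_R$ is 2 for every $\eta_*>0$. For equal masses, successive resonances are a factor of about $4\times10^6$ apart, so at most one is accessible in practice.

The same calculation applies when the 1-2 interaction is resonant as well. For equal masses, only $s_0$ and $w_0$ change (see the SM). The spacing becomes 515 and $\mathcal{C}\simeq0.264$. At a given $\mathcal{L}$, switching off the 1-2 interaction thus reduces the loss only by a factor of about 3.3.

Mehta \textit{et al.}~\cite{Mehta2008} showed that Efimov states attached to an excited threshold can act as three-body Feshbach resonances. The line shape $\mathcal{L}$ is familiar from recombination at negative scattering length~\cite{Braaten2006}, and trimers have been associated using radiofrequency fields~\cite{Lompe2010}. What Eq.~\eqref{eq:P} adds is the absolute strength and energy dependence of such resonances for continuously dressed fermions. Previous three-body studies with a drive concern a dressed impurity with two undriven bosons~\cite{Zulli2025}, where the entrance channel is itself an Efimov channel, or a closed-channel dimer interacting with a third atom~\cite{Slowinski2026}.

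\paragraph{Lifetime of the dressed Fermi gas.---}
In a nondegenerate gas, the densities decay as $\dot n_3=\dot n_-/2=-L_3n_-^2n_3$. For temperatures $T\ll\Omega_R$ such that $\mathcal{L}$ varies little over the thermal distribution, averaging Eq.~\eqref{eq:P0} gives
\begin{align}\label{eq:L3}
 L_3=\frac{4\pi^2\cos^3\!\phi\;\Gamma(s+1)}{m_r^3T^2}\,P_0\Big(\frac{T}{\Omega_R}\Big)^{s}.
\end{align}
For equal masses this is
\begin{align}
 L_3\simeq38.3\,\frac{\mathcal{L}(\kappa)\,T^{0.166}}{m^4|a_{13}a_{23}|\,\Omega_R^{3.166}} .
\end{align}
A strong drive therefore does stabilize the gas, as anticipated in Ref.~\cite{Bleu2025} from the small population of the upper dressed state. However, that population is exponentially small in $\Omega_R/T$, whereas the loss proceeds through virtual excitations and falls only as a power.

The result extends to a degenerate or paired gas if we use the standard short-distance factorization of the many-body wave function~\cite{Petrov2004,Werner2024}. Let the number of triples in channel $s$ with hyperradius below $R$ be $C_3R^{2s+2}$ for $1/\kappa\ll R\ll1/k_F$. The coefficient $C_3$ is the zero-angular-momentum analog of the three-body contact of Ref.~\cite{Werner2024}. The rate of three-body loss events is then
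\begin{align}\label{eq:contact}
 \mathcal{R}=\frac{4^s\,\Gamma(s+1)\Gamma(s+2)}{\pi m_r\kappa^{2s}}\,P_0\,C_3 .
\end{align}

Finally, we comment on the range of validity. Equations \eqref{eq:main} and \eqref{eq:floquet} are exact within the zero-range model, which requires all populated channel wave numbers to be small compared with the inverse van der Waals length. Equation \eqref{eq:P} is the leading term in $\B$. Higher orders displace the trimers by a relative amount of order $1/(\kappa|a_{j3}|)$, which matters close to a peak when $\eta_*$ is small. We have not included the usual finite-range loss of a two-component gas, nor processes involving four nearby atoms. The latter are of higher order in the density, but in a degenerate gas their exponent (2.509 for equal masses~\cite{Werner2024}) is not much larger than $s$, so they may compete with Eq.~\eqref{eq:contact}.

\paragraph{Conclusions.---}
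We have found all pairs of scattering length and effective range that a static Rabi drive can produce, for any number of levels, together with the drives that realize them. When the bare scattering lengths share a sign, periodic driving cannot improve on the static optimum. When they have opposite signs, a strong drive reduces the effective range as $\Omega^{-3/2}$ and the three-body loss as $\Omega^{-s-1}$, apart from resonances with Efimov trimers. This makes it the natural setting for a Rabi-dressed unitary Fermi gas. Natural next steps are to compute $C_3$ across the superfluid transition and to determine the rate of four-body recombination into trimers.

\onecolumngrid
\clearpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section*{SUPPLEMENTAL MATERIAL: Optimal scattering resonances and three-body loss in a Rabi-coupled Fermi gas}

\subsection*{Threshold solution and effective range}

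For a periodic drive, the periodic solutions of $(\h-i\partial_t)\varphi_\nu=E_\nu\varphi_\nu$ form an orthonormal basis of the square-integrable periodic functions with values in $\mathbb{C}^N$. On this space, $\B$ is bounded and self-adjoint, with eigenvalues $b_j$. Writing $u=e^{-iE_0t}\sum_\nu u_\nu(r)\varphi_\nu$ gives $u_\nu''=2m_r(E_\nu-E_0)u_\nu$, and keeping the decaying or outgoing solution for each $\nu\neq0$ gives Eq.~\eqref{eq:threshold}. Both $\chi$ and $\B\chi$ have finite norm, so the sums in Eqs.~\eqref{eq:sumrule} and \eqref{eq:flux} converge.

Any solution of Eq.~\eqref{eq:BP} determines $\alpha$ uniquely. Indeed, the difference $\xi$ of two solutions has $\xi_0=0$ and obeys $\B\xi=\Delta\alpha\,\varphi_0+\sum_{\nu\ne0}\kappa_\nu\xi_\nu\varphi_\nu$. Since $\braket{\xi|\B|\xi}$ is real, the open components of $\xi$ vanish. The identity $\braket{\chi|\B\xi}=\braket{\B\chi|\xi}$ then gives $\Delta\alpha=0$.

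Now consider the lowest channel of a static drive at collision momentum $k$. The entrance-channel function is $\cos kr+\cot\delta_k\sin kr$, where $\delta_k$ is the phase shift. Let the index $c$ denote the closed channels and let $\K(k)=\text{diag}(\sqrt{\kappa_\nu^2-k^2})$. The boundary condition gives
\begin{align}\label{eq:kcot}
 \chi_c(k)=[\K(k)-\B_{cc}]^{-1}\B_{c0},\qquad
 -k\cot\delta_k=B_{00}+\B_{0c}[\K(k)-\B_{cc}]^{-1}\B_{c0}.
\end{align}
Since $d\K/dk^2=-\K^{-1}/2$, we have
\begin{align}
 \reff=2\,\frac{d(k\cot\delta_k)}{dk^2}\bigg|_{k=0}=-\chi_c^\dagger\K^{-1}\chi_c=-Z .
\end{align}
This also holds when $\K(0)-\B_{cc}$ is singular. Because $d\K/dk^2$ is negative definite, the inverse then has a simple pole at $k^2=0$, with a residue that is definite on the kernel and zero on its complement. If $\B_{c0}$ overlaps with the kernel, then $a=0$, which we have excluded. Otherwise $\chi_c(k)$ is regular at $k=0$, and its limit solves Eq.~\eqref{eq:BP}.

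\subsection*{Drives that saturate the bounds}

\subsubsection*{Lowest dressed state}

Let $\kappa$ solve Eq.~\eqref{eq:reffkappa} with $\reff<0$. Then exactly one of $\alpha$ and $\kappa$ lies between $p$ and $q$. In each of the four possible orderings, both
\begin{align}
 x=\frac{(\alpha-p)(\kappa-q)}{(\kappa-\alpha)(q-p)}\qquad\text{and}\qquad
 1-x=\frac{(q-\alpha)(\kappa-p)}{(\kappa-\alpha)(q-p)}
\end{align}
are positive. The drive \eqref{eq:optimal} has the splitting $\kappa^2/2m_r$, and its lower state has weight $x$ in the bare channel $q$. In the dressed basis, $B_{00}=p+x(q-p)$, $B_{11}=q-x(q-p)$ and $\beta^2\equiv|B_{10}|^2=x(1-x)(q-p)^2$. Hence
\begin{align}\label{eq:dressedB}
 \kappa-B_{11}=\frac{(\kappa-p)(\kappa-q)}{\kappa-\alpha},\qquad
 \beta^2=\frac{(\alpha-p)(q-\alpha)(\kappa-p)(\kappa-q)}{(\kappa-\alpha)^2}.
\end{align}
Equation~\eqref{eq:kcot} now yields
\begin{align}
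 \frac1a=B_{00}+\frac{\beta^2}{\kappa-B_{11}}=\alpha,\qquad
 \reff=-\frac{\beta^2}{\kappa(\kappa-B_{11})^2}=\frac{(\alpha-p)(\alpha-q)}{\kappa(\kappa-p)(\kappa-q)},
\end{align}
as required. Any remaining bare channels are left uncoupled, with thresholds above $E_0$ and within the allowed span. Setting $\alpha=0$ and $\kappa\gg|p|,|q|$ in these expressions gives Eq.~\eqref{eq:beta}.

\subsubsection*{Excited dressed states}

Suppose that $\alpha$, $\chi_\nu$ and $\kappa_\nu$ satisfy Eq.~\eqref{eq:flux} and make the left side of Eq.~\eqref{eq:sumrule} vanish. We show that they are realized by a static drive. Let $v$ be the right side of Eq.~\eqref{eq:BP}. The real part of $\braket{v-p\chi|v-q\chi}$ is the left side of Eq.~\eqref{eq:sumrule}, and its imaginary part is $(q-p)\im\braket{\chi|v}$. Both vanish, so the vectors
\begin{align}
 \chi^{(p)}=\frac{q\chi-v}{q-p},\qquad \chi^{(q)}=\frac{v-p\chi}{q-p}
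\end{align}
are orthogonal. They satisfy $\chi^{(p)}+\chi^{(q)}=\chi$ and $p\chi^{(p)}+q\chi^{(q)}=v$. We can therefore orient the dressed basis so that they lie along the bare channels $p$ and $q$, and then $\B\chi=v$. This orientation and the thresholds $E_\nu-E_0=\kappa_\nu^2/2m_r$ define $\h$.

For $p,q<0$, take any $\alpha$ with $\im\alpha>0$ that satisfies Eq.~\eqref{eq:floquet}. There is a $k_1>0$ such that $D(\alpha)+(k_1+pq/k_1)\im\alpha=0$. One open channel with $|\chi_1|^2=\im\alpha/k_1$ then meets both conditions. Real values $p<\alpha<q$ are covered by the previous subsection, and the endpoints need no coupling. Multiplying Eq.~\eqref{eq:floquet} by $|a|^2a_1a_N$ gives Eq.~\eqref{eq:segment}, so the whole segment is attained.

For $p,q>0$ and $N\ge3$, take any $\alpha$ with $\im\alpha\ge0$ for which the left side of Eq.~\eqref{eq:floquet}, denoted $Y$, is positive. Choose an open channel with $k_1=\sqrt{pq}$ and $|\chi_1|^2=\im\alpha/k_1$, and a closed channel with $\kappa_2=\kappa_{\text{opt}}$ and $|\chi_2|^2=\kappa_{\text{opt}}Y/M_\infty$. Both conditions hold, and $Z=Y/M_\infty$.

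\subsection*{Details of the three-body calculation}

\subsubsection*{Hyperangular channels}

Let $\mathbf{r}$ and $\mathbf{r}'$ be the positions of the two driven fermions relative to the third atom, and define $\boldsymbol\rho$ by $\mathbf{r}'=\mathbf{r}\sin\phi+\boldsymbol\rho\cos\phi$. Measuring the energy from the lowest threshold, the Schr\"odinger equation is
\begin{align}\label{eq:3b}
 \big(-\nabla_{\mathbf r}^2-\nabla_{\boldsymbol\rho}^2+\kappa^2\hat N_+-k^2\big)\Psi=0,
\end{align}
where $\hat N_+$ counts the fermions in $\ket{+}$. The wave function is antisymmetric under exchange of the fermions. As $r\to0$, it obeys $\Psi=(1/r-\B^{(1)})\mathcal{A}(\boldsymbol\rho)+O(r)$, where $\B^{(1)}$ acts on the pseudospin of the first fermion. The same holds for the second fermion.

We write $r=R\sin\theta$ and $\rho=R\cos\theta$, and we define $\theta'$ by $r'=R\sin\theta'$. The measure on the unit hypersphere is $d\mathbf{n}=\sin^2\theta\cos^2\theta\,d\theta\,d\hat{\mathbf r}\,d\hat{\boldsymbol\rho}$, and we denote its Laplacian by $\Delta_{\mathbf n}$. At zero angular momentum, the solutions of $-\Delta_{\mathbf n}\Phi=(s^2-4)\Phi$ with contact singularities and exchange symmetry $\pm$ are~\cite{Efimov1973}
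\begin{align}
 \Phi_s^{\pm}\propto\frac{\sin[s(\pi/2-\theta)]}{\sin2\theta}\pm\frac{\sin[s(\pi/2-\theta')]}{\sin2\theta'} .
\end{align}
As $\theta\to0$ we have $\theta'\to\pi/2-\phi$, and thus
\begin{align}
 \Phi_s^\pm=A_s^\pm\left[1/\theta-\Lambda_\pm(s)\right]+O(\theta),
\end{align}
with $\Lambda_\pm$ given by Eq.~\eqref{eq:Lambda}. We choose $\Phi_s^\pm$ real and normalized, with $A_s^\pm>0$. For $\B=0$, the contact condition is $\Lambda_\pm(s)=0$. The zero $s=2$ of $\Lambda_-$ is discarded because the corresponding function vanishes identically.

We use the following known classification~\cite{Efimov1973,Naidon2017}. For two particles of mass $m$ that interact resonantly with a third of mass $m_3>m/13.6$, and not with each other, exactly one channel has $s^2<0$. It has zero angular momentum and is exchange symmetric, namely $\Phi^+_{is_0}$. For fermions it is accompanied by the singlet $\ket{S}=(\ket{+-}-\ket{-+})/\sqrt2$. In all other channels the hyperradial function vanishes as a power of $R$ and carries no flux into the origin. Loss can therefore occur only through $\ket{S}\Phi^+_{is_0}$. Since $\B$ conserves angular momentum, only incoming channels with zero angular momentum contribute. Two atoms of species 3 and one driven atom have no such channel for $m_3/m<13.6$.

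Consider functions that behave as $f\simeq f_{-1}/\theta+f_0$ near a contact. Green's theorem, applied outside small neighborhoods of the two contacts, gives
\begin{align}\label{eq:green}
 \int d\mathbf{n}\,(f\Delta_{\mathbf n}g-g\Delta_{\mathbf n}f)=-16\pi^2\sum_{\text{contacts}}(f_{-1}g_0-f_0g_{-1}).
\end{align}
We apply this to $f=\Phi^\pm_s$ with $\Lambda_\pm(s)=0$ and $g=\Phi^\pm_{s'}$. The result is $(s^2-s'^2)\int d\mathbf{n}\,fg=32\pi^2A_s^\pm A_{s'}^\pm\Lambda_\pm(s')$. Letting $s'\to s$ identifies the weights of Eq.~\eqref{eq:w}:
\begin{align}\label{eq:norm}
 w_s=32\pi^2(A_s^-)^2,\qquad w_0=32\pi^2(A^+_{is_0})^2 .
\end{align}

\subsubsection*{Coupling to the Efimov channel}

At $\B=0$, the scattering state in channel $s$ is
\begin{align}
 \Psi^{(0)}=\ket{--}\,\Phi_s^-\,\frac{F(R)}{R^2},\qquad F(R)=2J_s(kR)=H_s^{(1)}(kR)+H_s^{(2)}(kR).
\end{align}
A hyperradial function $F$ carries the outward flux $\im(F^*R\,\partial_RF)/m_r$. The incoming wave $H_s^{(2)}$ thus carries an inward flux $j_{\text{in}}=2/(\pi m_r)$.

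We define the Efimov-channel amplitude $F_0(R)=R^2\int d\mathbf{n}\,\Phi^+_{is_0}\braket{S|\Psi}$ and project Eq.~\eqref{eq:3b} using Eq.~\eqref{eq:green}, with $f=\Phi^+_{is_0}$ and $g=\braket{S|\Psi}$. At the contact of fermion $i$ we have $f_0=0$, while the contact condition reads $\Psi_0=-R\,\B^{(i)}\Psi_{-1}$ in the notation of Eq.~\eqref{eq:green}. This gives the exact equation
\begin{align}
 \Big(-\partial_R^2-\frac1R\partial_R-\frac{s_0^2}{R^2}+\tilde\kappa^2\Big)F_0
 =16\pi^2R\,A^+_{is_0}\sum_{i=1,2}\braket{S|\B^{(i)}|\Psi_{-1}^{\,i}},
\end{align}
where $\Psi^{\,i}_{-1}$ is the singular coefficient at the contact of fermion $i$.

To first order in $\B$, we insert $\Psi^{(0)}$ on the right. Its singular coefficients at the two contacts are $\pm\ket{--}A_s^-F/R^2$, and $\braket{S|\B^{(1)}|--}=-\braket{S|\B^{(2)}|--}=\beta/\sqrt2$. The two contacts therefore contribute equally, and Eq.~\eqref{eq:norm} yields
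\begin{align}\label{eq:radial}
 \Big(-\partial_R^2-\frac1R\partial_R-\frac{s_0^2}{R^2}+\tilde\kappa^2\Big)F_0=\beta\sqrt{\frac{w_sw_0}{2}}\;\frac{F(R)}{R}.
\end{align}
Incoming channels without contact singularities produce no source.

\subsubsection*{Absorbed flux}

The function $F_0$ must decay at large $R$. At small $R$, it obeys the Efimov boundary condition~\cite{Braaten2006}
\begin{align}\label{eq:3BP}
 F_0\propto\sin\big[s_0\ln(\kappa_*R/2)-\gamma+i\eta_*\big],\qquad\gamma=\arg\Gamma(1+is_0).
\end{align}
The homogeneous form of Eq.~\eqref{eq:radial} has the real solutions $K=K_{is_0}(\tilde\kappa R)$ and $\tilde I=\re I_{is_0}(\tilde\kappa R)$, with $R(K\partial_R\tilde I-\tilde I\partial_RK)=1$. With $\vartheta=s_0\ln(\tilde\kappa R/2)-\gamma$, they behave at small $R$ as~\cite{DLMF}
\begin{align}
 \tilde I\simeq\sqrt{\frac{\sinh\pi s_0}{\pi s_0}}\cos\vartheta,\qquad
 K\simeq-\sqrt{\frac{\pi}{s_0\sinh\pi s_0}}\sin\vartheta .
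\end{align}
For $\eta_*=0$, $K$ satisfies Eq.~\eqref{eq:3BP} when $\tilde\kappa=\kappa_*e^{\pi j/s_0}$, which identifies $\kappa_*$ as a trimer wave number. In general, Eq.~\eqref{eq:3BP} is satisfied by
\begin{align}
 U=\tilde I+\lambda K,\qquad
 \lambda=\frac{\sinh\pi s_0}{\pi}\cot\big[s_0\ln(\tilde\kappa/\kappa_*)-i\eta_*\big],\qquad
 \im\lambda=\frac{\sinh\pi s_0}{2\pi}\,\mathcal{L}(\tilde\kappa).
\end{align}
The solution of Eq.~\eqref{eq:radial} is therefore
\begin{align}
 F_0(R)=\beta\sqrt{\frac{w_sw_0}{2}}\left[U(R)\int_R^\infty dR'\,K(R')F(R')+K(R)\int_0^RdR'\,U(R')F(R')\right].
\end{align}
As $R\to0$, this becomes
\begin{align}
 F_0=\beta\sqrt{2w_sw_0}\;\mathcal{I}_s\,U+O(R^{s+1}),\qquad
 \mathcal{I}_s=\int_0^\infty dR\,K_{is_0}(\tilde\kappa R)J_s(kR).
\end{align}
The Wronskian gives $\im(U^*R\,\partial_RU)=-\im\lambda$. The flux absorbed at the origin is thus $2\beta^2w_sw_0\,\mathcal{I}_s^2\im\lambda/m_r$. Dividing by $j_{\text{in}}$ gives the probability in Eq.~\eqref{eq:P}.

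To evaluate $\mathcal{I}_s$, we expand $J_s$ in powers of $kR$ and use~\cite{DLMF}
\begin{align}
 \int_0^\infty dy\,y^{\mu}K_{is_0}(y)=2^{\mu-1}\Big|\Gamma\Big(\frac{\mu+1+is_0}{2}\Big)\Big|^2,\qquad\mu>-1.
\end{align}
The resulting series is Eq.~\eqref{eq:I} for $k<\tilde\kappa$, and the identity extends to all $k>0$ by analyticity. Its first term, together with $k^2/\kappa^2=E/\Omega_R$ and Eq.~\eqref{eq:beta}, gives Eq.~\eqref{eq:P0}.

For equal masses, $\phi=\pi/6$ and the zeros are $s\simeq2.16622$ and $s_0\simeq0.41370$. The factors entering $\mathcal{C}$ are $w_s\simeq2.640$, $w_0\simeq1.329$, $\sinh\pi s_0\simeq1.698$, $|\Gamma(\zeta)|^4\simeq0.587$ and $\Gamma(s+1)\simeq2.344$.

If the masses are equal and $1/a_{12}=0$, the state $\Psi^{(0)}$ is unchanged, because the 1-2 interaction acts only in the singlet. The Efimov channel is now the fully symmetric one of three identical bosons~\cite{Braaten2006}. Its function $\Lambda_B$ is $\Lambda_+$ with the exchange term doubled, so that $s_0\simeq1.00624$. Three contacts enter the normalization, giving $48\pi^2(A^+_{is_0})^2=-2is_0/\Lambda_B'(is_0)$, but only the two involving species 3 act as sources. Equation~\eqref{eq:radial} therefore holds with
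\begin{align}
 w_0=-\frac23\,\frac{2is_0}{\Lambda_B'(is_0)}\simeq0.905 .
\end{align}
With $\sinh\pi s_0\simeq11.78$ and $|\Gamma(\zeta)|^4\simeq0.412$, we obtain $\mathcal{C}\simeq0.264$.

\subsubsection*{Loss rates}

In a nondegenerate gas, an antisymmetrized three-atom state of total energy $E_{\text{tot}}$ has the occupation $z_-^2z_3e^{-E_{\text{tot}}/T}$. The fugacities are $z_-=n_-(2\pi/mT)^{3/2}$ and $z_3=n_3(2\pi/m_3T)^{3/2}$. Each hyperangular channel supplies an incoming flux $dE/2\pi$ at unit occupation, and the center-of-mass motion contributes a factor $[(2m+m_3)T/2\pi]^{3/2}$ per unit volume. Using $m^2m_3/(2m+m_3)=m_r^2/\cos^2\phi$, we obtain
\begin{align}
 L_3=\frac{4\pi^2\cos^3\phi}{(m_rT)^3}\sum_s\int dE\,e^{-E/T}P_s(E),
\end{align}
which is the thermal average used for undriven mixtures~\cite{Petrov2015}. Energies of order $\Omega_R$ have exponentially small weight, and higher channels carry higher powers of $T/\Omega_R$. Inserting Eq.~\eqref{eq:P0} then gives Eq.~\eqref{eq:L3}.

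For $k\ll\kappa$, the integral $\mathcal{I}_s$ is dominated by $R\sim1/\kappa$. The absorbed flux then depends on the incoming state only through the coefficient of $R^s$ in $F$. For $F=2J_s(kR)$, the definition $\int_0^RR'dR'\,|F|^2\simeq C_3R^{2s+2}$ gives
\begin{align}
 C_3=\frac{2k^{2s}}{4^s\,\Gamma(s+1)\Gamma(s+2)},\qquad
 \mathcal{R}=j_{\text{in}}P_s=\frac{2P_0k^{2s}}{\pi m_r\kappa^{2s}} .
\end{align}
The ratio $\mathcal{R}/C_3$ is independent of $k$ and is the one stated in Eq.~\eqref{eq:contact}. In a many-body state, the factorization of Refs.~\cite{Petrov2004,Werner2024} states that three nearby atoms are described by a zero-energy three-body solution, here $R^{s-2}\Phi_s^-$, times a function of their center of mass and of the remaining atoms. Both $\mathcal{R}$ and $C_3$ are proportional to the squared norm of that function, so their ratio is unchanged.

\end{document}
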